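# Mott Gap and Antiferromagnetic Order on a Square Fermi Surface at Arbitrary Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luther mapped electrons near a square Fermi surface onto two sets of chains, and treated the resulting Umklapp and spin-flip operators harmonically, for strong repulsion between parallel faces. Here the same bosonized Hamiltonian is treated without approximation, at general coupling and with scattering between adjacent faces. Whenever one of Luther's operators is relevant, with dimension $d<2$, adding an electron costs at least $u^{1/(2-d)+o(1)}$, uniformly in the volume, where $u$ is the strength of the operators. For arbitrarily weak repulsion the ground state has antiferromagnetic order and gapless spin excitations. In a range that includes the Hubbard values of the boson couplings, half-filling persists over a finite interval of chemical potential. The gap follows from a quantum form of the Bogomolny bound, and the order from an infrared bound taken across the chains.

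## I. INTRODUCTION

Half-filled electrons on a square lattice have a square Fermi surface. Any repulsion is expected to turn this metal into an antiferromagnetic insulator. For the Hubbard model at large $U/t$, the charge gap [1] and Néel order [2] have recently been proved. Those arguments start from localized electrons, and do not reach the regime in which the gap grows out of the Fermi surface.

Luther's mapping [3] was designed for that regime. It replaces the four faces by two sets of chains, and separates the interaction into a boson part and a set of vertex operators. Luther retained three of these operators and expanded them to second order in the fields, which requires their scaling dimensions to be small. He found a charge gap and gapless spin excitations. He left open both the problem at general coupling and the effect of adjacent faces.

Later work has mostly concerned the boson part. Its correlation functions were calculated in Ref. [4], adjacent faces were included in Refs. [5,6], and a related model was solved rigorously in Ref. [7]. Once a vertex operator is relevant, the ground state has been inferred from scaling, parquet or mean-field arguments [6,8,9]. A rigorous renormalization group analysis of a flat Fermi surface identifies Luttinger fixed points, but does not follow the flow away from them [10]. Rigorous mass generation is known for a single sine-Gordon field at special couplings, including the free fermion point [11] and the marginal point [12]. I know of no corresponding result for the coupled chains.

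This paper proves that Luther's phase exists for every repulsive coupling. His three operators combine into a ferromagnetic interaction of the staggered magnetization, so correlation inequalities apply. These allow couplings to be discarded until a tractable problem remains, with errors of known sign. Scattering between adjacent faces is controlled in the same way.

As in Ref. [3], the bosonized Hamiltonian is taken as the definition of the problem. The results are theorems about that Hamiltonian, not about the lattice Hubbard model. The operators it omits are discussed in the last section.

## II. THE CHAIN HAMILTONIAN AT GENERAL COUPLING

The Fermi velocity, the cutoff length and the chain spacing are set to one. Point $x$ of chain $l$ in the first set lies at $(x,l)$, and point $y$ of chain $k$ in the second set lies at $(k,y)$. Each chain carries a field $\phi$, with charge density $\phi'/\pi$, and a field $\theta$ conjugate to the spin density. The in-plane staggered magnetization is

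$$\mathbf n=(n^1,n^2)=\cos\phi\,(\cos\theta,\ \sin\theta). \tag{2.1}$$

The cutoff is imposed by taking the fields to be linear between integer points of a chain, called nodes. Let $\Phi$ be the collection of node values and $\nabla$ the difference along a chain. The boson part has the imaginary time action

$$S_0=\frac1{4\pi}\int d\tau\,\big[\langle\dot\Phi,\mathsf M\dot\Phi\rangle+\langle\nabla\Phi,\mathsf B\nabla\Phi\rangle\big]. \tag{2.2}$$

The real symmetric operators $\mathsf M$ and $\mathsf B$ are bounded, have positive lower bounds, and do not mix $\phi$ with $\theta$.

For interactions between parallel faces, $\mathsf M$ and $\mathsf B$ are convolutions in the chain index, with Fourier transforms $1/a_\nu(p)$ and $b_\nu(p)$. Here $\nu=\rho$ refers to $\phi$ and $\nu=\sigma$ to $\theta$. With the couplings of Ref. [3] in units of $\pi v_o$, and $f(p)=\frac12(1-|p|/\pi)$,

$$a_\rho=1+(V_1-V_2)f^2,\qquad b_\rho=1+(V_1+V_2)f^2,$$
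$$a_\sigma=1-(U_1+U_2)f^2,\qquad b_\sigma=1-(U_1-U_2)f^2. \tag{2.3}$$

Much less is needed below. It is assumed only that, for either set of chains,

$$\mathsf M\ge \mathsf M_\parallel\oplus c,\qquad \mathsf B\ge\mathsf B_\parallel\oplus c. \tag{2.4}$$

The parallel operators act on that set and are given by any positive, even, continuous functions $a_\nu,b_\nu$. The constant $c>0$ acts on the other set. Put $K_\nu=(a_\nu/b_\nu)^{1/2}$, and let a bar denote the average over $p$. For Eq. (2.3), $K_\rho$ and $K_\sigma$ are Luther's $e^{-2\eta}$ and $e^{2\mu}$.

Luther's operators $H_U$, $H_{DU}$ and $H_{DB}$ add up, apart from a constant, to

$$H_1=-u\sum_{l,l'}G(l-l')\int dx\ \mathbf n_l(x)\cdot\mathbf n_{l'}(x), \tag{2.5}$$

with the same term on the second set. Here $u>0$ is proportional to $U$, $G(0)=1/12$, and $G(l)=1/(2\pi^2l^2)$ otherwise. The corresponding spin-flip scattering between adjacent faces is

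$$H_2=-\sum_{l,k}\int dx\,dy\ W(l,x;k,y)\ \mathbf n_l(x)\cdot\mathbf n_k(y). \tag{2.6}$$

Any kernel with $0\le W\le W_0(1+|x-k|)^{-2}(1+|y-l|)^{-2}$ is allowed. This is the decay of the form factors in the mapping.

The system is an $L\times L$ box, and the chains run over $[0,L]$. Chains outside the box are frozen at $\phi=\theta=0$, as are the left ends of all chains. At the right end of chain $l$,

$$\phi_l(L)=\pi Q_l,\qquad \theta_l(L)=\vartheta_l. \tag{2.7}$$

The integer $Q_l$ is the charge of the chain relative to half-filling. The Hamiltonian is a Schrödinger operator in finitely many variables, with a unique ground state. Let $E(Q)$ be its ground state energy, minimized over the $\vartheta_l$. Unless stated otherwise, expectations refer to $Q=\vartheta=0$, where the boundary selects the direction $n^1$.

Since

$$\mathbf n_l\cdot\mathbf n_{l'}=\tfrac14\sum_{s,s'=\pm1}\cos\big[\phi_l+s\phi_{l'}+s'(\theta_l-\theta_{l'})\big], \tag{2.8}$$

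the operators in $H_1$ are $\cos2\phi_l$ and the cosines (2.8) with $r=l'-l\ne0$. Their dimensions are

$$d_U=2\bar K_\rho,\qquad d_s(r)=\overline{K_\rho(1+s\cos pr)+K_\sigma(1-\cos pr)}. \tag{2.9}$$

Let $d_{\min}$ be the infimum of these numbers. At large $r$, $d_s(r)$ tends to $d_\infty=\bar K_\rho+\bar K_\sigma$.

The following four statements will be proved. Bounds containing powers of $u$ are for $u\le1$, and their values at $u=1$ remain valid for larger $u$. No constant depends on $L$ or $Q$.

**A. Mott gap.** If $d_{\min}<d<2$ and at least one $Q_l$ is odd, then
$$E(Q)-E(0)\ge c\,u^{1/(2-d)}. \tag{2.10}$$
This covers every way of adding or removing one electron.

**B. Incompressibility.** If $\overline{a_\rho}\ \overline{b_\rho^{-1}}<1$, then for every $u>0$ there is a $\Delta>0$ such that
$$E(Q)-E(0)\ge\Delta\sum|Q_l|, \tag{2.11}$$
the sum running over both sets. The system stays half-filled for chemical potentials $|\mu|<\Delta$.

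**C. Order.** Suppose that $d_\infty<2$, or that $\bar K_\rho<1$ and $\bar K_\sigma<2$. For every $u>0$ there is an $m>0$ such that the average of $\langle n^1\rangle$ between any two neighboring nodes is at least $m$. If $d_\infty<d<2$, then
$$m\ge c\,u^{d/(4-2d)}. \tag{2.12}$$

**D. Gapless spins.** Under the conditions of C, there is a spin excitation at $Q=0$ with energy at most
$$\frac Cm\Big(\frac1{L^2}+\frac{u+W_0}{L}\Big)^{1/2}. \tag{2.13}$$

Two cases show the range of these conditions. For parallel faces, $V_2\ge0$ and $U_2\ge0$, not both zero, give $d_\infty<2$. Then A, C and D hold for all $V_1$ and $U_1$ for which the boson problem is stable. Statement B holds if $V_2>0$ and $V_2\ge|V_1|$.

The second case is that of the Hubbard values, where same-face, opposite-face and adjacent-face couplings are equal. Let $g$ and $g'$ be the charge gradients on the two sets. The charge part of $\langle\nabla\Phi,\mathsf B\nabla\Phi\rangle$ is

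$$\|g\|^2+\|g'\|^2+V\|Fg+F'g'\|^2,$$

where $V=V_1+V_2>0$, and $F,F'$ are transverse convolutions with transform $f$ and norm $\frac12$. Use $\|x+y\|^2\ge\epsilon\|x\|^2-\epsilon\|y\|^2/(1-\epsilon)$ with $\epsilon=\min(\frac12,1/V)$. This gives Eq. (2.4) with $a_\rho=1$ and $b_\rho=1+\epsilon Vf^2$. In the spin sector the interaction only lowers $\mathsf M^{-1}$, so one may take $a_\sigma=b_\sigma=1$. All four statements therefore hold for every positive value of the couplings at which the boson problem is stable.

## III. COMPARISON OF CHAIN PROBLEMS

By Eq. (2.8), the potential is a quadratic form minus a positive combination of cosines. Discretize imaginary time, with period $\beta$. The path integral becomes a finite dimensional integral with weight

$$\exp\Big[-\tfrac12q(\Phi,h)+\sum_i\lambda_i\cos A_i(\Phi,h)\Big],\qquad\lambda_i\ge0. \tag{3.1}$$

Here $h$ denotes the boundary values, the $A_i$ are linear forms, and $q$ is a nonnegative quadratic form that is definite in $\Phi$. The sum over $i$ may be an integral. Write $Z_h$ and $\langle\cdot\rangle_h$ for the partition function and the expectation. The inequalities of this section pass to continuous time by the Trotter formula, and to the ground state as $\beta\to\infty$ in a fixed box.

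For a linear form $A$, define $\delta(A)$ in either of two ways:

$$\delta(A)=\langle\cos A\rangle_0-\langle\cos A\rangle_h\qquad\text{or}\qquad \delta(A)=\langle\cos A\,;\cos A_0\rangle_0. \tag{3.2}$$

The semicolon denotes a connected correlation, and $A_0$ is a fixed linear form. With either definition $\delta(A)\ge0$, and

$$\big|\langle\cos B\rangle_0\,\delta(A)-\langle\cos A\rangle_0\,\delta(B)\big|\le\big[\delta(A+B)\,\delta(A-B)\big]^{1/2}. \tag{3.3}$$

The positivity is due to Ginibre and to Messager, Miracle-Solé and Pfister [13,14], and was developed for Gaussian fields by Fröhlich and Park [15]. Equation (3.3) is a continuous spin counterpart of Lebowitz's inequality for the Ising model [16]. It is proved by Ginibre's method of duplication.

Take independent copies $\Psi=(\Phi,0)$ and $\Psi'=(\Phi',h)$, and put $v=(\Psi'+\Psi)/2$ and $w=(\Psi'-\Psi)/2$. Both $v$ and $w$ have boundary values $h/2$. Their joint weight is

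$$e^{-q(v)}\,e^{-q(w)}\exp\Big[2\sum_i\lambda_i\cos A_i(v)\cos A_i(w)\Big].$$

Expanding the last factor gives a positive combination of terms of the form $g(v)g(w)$. Hence $[F,F']=\mathbb E\,F(v)F'(w)$ is a symmetric, positive semidefinite form on real functions.

With $c_A=\cos A(v)\cos A(w)$ and $s_A=\sin A(v)\sin A(w)$,

$$\cos A(\Psi)=c_A+s_A,\qquad\cos A(\Psi')=c_A-s_A.$$

The first definition in Eq. (3.2) is therefore $\delta(A)=2[\sin A,\sin A]\ge0$. Furthermore,

$$\cos A(\Psi)\cos B(\Psi')-\cos B(\Psi)\cos A(\Psi')=2(s_Ac_B-c_As_B).$$

The expectation of the left side is the quantity inside the absolute value in Eq. (3.3). With $F=\sin A\cos B$ and $F'=\cos A\sin B$, the expectation of the right side is

$$2[F,F]-2[F',F']=2[\sin(A+B),\sin(A-B)].$$

The Schwarz inequality gives Eq. (3.3). For the second definition, set $h=0$ and insert the factor $s_{A_0}=\frac12[\cos A_0(\Psi)-\cos A_0(\Psi')]$ in every expectation. The form remains positive, and the same calculation applies.

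The derivatives of $-\ln(Z_h/Z_0)$ and of $\langle\cos A\rangle_0$ with respect to $\lambda_i$ are both of the form $\delta(A_i)$. A quadratic term is a limit of cosines, since $A^2/2=\lim_{\epsilon\to0}(1-\cos\epsilon A)/\epsilon^2$. This gives the following *comparison principle*:

- Both $\langle\cos A\rangle_0$ and $-\ln(Z_h/Z_0)$ increase when any $\lambda_i$, or the form $q$, is increased.
- Freezing a variable at zero increases $\langle\cos A\rangle_0$.
- Setting every $\lambda_i=0$ shows that $-\ln(Z_h/Z_0)\ge0$ and $\langle\cos A\rangle_0\ge e^{-\mathrm{Var}A/2}$, with the variance taken in the boson problem.

The statements about $\cos A$ extend to products of cosines, and so to $n^1$ and $\mathbf n\cdot\mathbf n'$. To prove A, B and C, it is thus enough to keep one set of chains with $\mathsf M_\parallel$ and $\mathsf B_\parallel$, and to drop $H_2$.

The Gaussian variances are needed next. Let $\mathsf M$ and $\mathsf B$ act on the chain and field indices only, and let $X(x,\tau)=\langle e,\Phi(x,\tau)\rangle$ be a finite combination of the fields at one point. Freezing lowers variances. The variance of an increment of $X$ between nodes is therefore at most

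$$\frac1\pi\int_{-\pi}^{\pi}\!dk\!\int\! d\omega\,[1-\cos(kx+\omega\tau)]\,\big\langle e,\big(\omega^2\mathsf M+4\sin^2\tfrac k2\,\mathsf B\big)^{-1}e\big\rangle .$$

Replacing $2\sin(k/2)$ by $k$ changes this by a bounded amount. In polar coordinates it becomes $4d_X\ln(1+|x|+|\tau|)+O(1)$, where

$$d_X=\frac1{4\pi}\int_0^{2\pi}d\psi\,\big\langle e,(\mathsf M\cos^2\psi+\mathsf B\sin^2\psi)^{-1}e\big\rangle. \tag{3.4}$$

The bound extends to points between nodes because the variance is convex. Equation (3.4) reproduces the dimensions (2.9). For any $\alpha$, and points separated by $(x,\tau)$,

$$\langle\cos\alpha(X_1-X_2)\rangle\ge c\,(1+|x|+|\tau|)^{-2\alpha^2d_X}. \tag{3.5}$$

Finally, the boson problem can be cut into independent pieces with an arbitrarily small loss. Let $\kappa(p)$ be one of the four functions $1/a_\nu,b_\nu$. Given $\epsilon>0$, the Weierstrass theorem provides a real, even trigonometric polynomial $P$ and a constant $\kappa_0>0$ with

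$$(1-\epsilon)\kappa\le P^2+\kappa_0\le\kappa .$$

The associated quadratic form is $\kappa_0\sum_l\xi_l^2+\sum_l(P*\xi)_l^2$. Group the chains into *bundles* of $R$ consecutive chains, and delete every square that involves two bundles. This lowers the form and makes the bundles independent.

Seen from the middle chain of a bundle, the new operator converges strongly to $P^2+\kappa_0$ as $R\to\infty$. Its inverse converges too, since it is bounded below by $\kappa_0$, and so does the inverse in Eq. (3.4). For small $\epsilon$ and large $R$, the dimensions on the middle chain are thus as close as desired to the original ones. The same is true of the diagonal elements of $\mathsf M^{-1}$ and $\mathsf B^{-1}$.

## IV. PINNING BY A RELEVANT OPERATOR

Consider a boson problem of the type used in Eq. (3.4), perturbed by a single operator $-z\int_0^L\cos X\,dx$ with $d_X<d<2$ and $z\le1$. This section shows that

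$$\langle\cos\tfrac12X(x)\rangle\ge c\,z^{d/(8-4d)}\qquad\text{for all }x. \tag{4.1}$$

It also shows that boundary values with $X(L)=\xi$ raise the ground state energy by at least

$$c\,z^{1/(2-d)}\,(1-\cos\tfrac12\xi). \tag{4.2}$$

The idea is to switch on the cosine together with a small part of the gradient energy. For $0\le t\le2$, let

$$S_t=S_0-\kappa\!\iint X'^2+t\iint\Big[\frac\kappa2X'^2-\frac z2\cos X\Big], \tag{4.3}$$

where the integrals are over $x$ and $\tau$. The original problem is $S_2$. Fix $\kappa>0$ so small that the quadratic part of $S_t$ is at least $(d_X/d)S_0$. Equation (3.5) then holds along the whole path, with $d$ in place of $d_X$.

Define $M(x)=\langle\cos\frac12X(x)\rangle_0$, which is positive, and $m_t=\min_xM(x)$. With either definition of $\delta$, put

$$D=\delta(\tfrac12X),\qquad \mathcal P=\delta(X),\qquad \mathcal K=\lim_{\epsilon\to0}\epsilon^{-2}\delta(\epsilon X').$$

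Apply Eq. (3.3) with $A=\frac12X(x+\epsilon)$ and $B=\frac12X(x)$, divide by $\epsilon$, and let $\epsilon\to0$. Between nodes this gives

$$M^2\,\big|\partial_x(D/M)\big|\le\tfrac12(\mathcal P\mathcal K)^{1/2}.$$

Since $D(0)=0$, it follows that for every $x$

$$\int_0^L\Big(\kappa\mathcal K+\frac z2\mathcal P\Big)dx'\ \ge\ (2\kappa z)^{1/2}\int_0^L(\mathcal P\mathcal K)^{1/2}dx'\ \ge\ (8\kappa z)^{1/2}\,m_t^2\,\frac{D(x)}{M(x)}. \tag{4.4}$$

In the classical limit this is Bogomolny's bound on the energy of a kink [17]. Here it includes all quantum fluctuations. It will be used twice.

First let $x_0$ be a point where $M=m_t$, and put $O=\cos\frac12X(x_0)$. Use the second definition of $\delta$, with $\cos A_0=O(\tau=0)$. By first order perturbation theory, $\partial_tM(x_0)$ is the time integral of the left side of Eq. (4.4). Therefore

$$\partial_tM(x_0)\ge(8\kappa z)^{1/2}\,m_t\int d\tau\,\langle O(\tau);O(0)\rangle. \tag{4.5}$$

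The integrand is nonnegative. By Eq. (3.5),

$$\langle O(\tau)O(0)\rangle\ge\tfrac12\big\langle\cos\tfrac12[X(x_0,\tau)-X(x_0,0)]\big\rangle\ge c\,(1+|\tau|)^{-d/2}.$$

If $m_t$ is below a fixed constant $m_0$, the integrand thus exceeds $m_t^2$ for $|\tau|\le c\,m_t^{-4/d}$.

The function $m_t$ is nondecreasing and Lipschitz in $t$. At almost every $t$ its derivative equals $\partial_tM(x_0)$ at a minimizing point. As long as $m_t\le m_0$, Eq. (4.5) gives

$$\frac{dm_t}{dt}\ge c\,z^{1/2}m_t^{3-4/d},\qquad\text{that is,}\qquad\frac d{dt}\,m_t^{4/d-2}\ge c\,z^{1/2}. \tag{4.6}$$

Relevance enters here: the exponent $4/d-2$ is positive because $d<2$. Integrating over $0\le t\le1$ proves Eq. (4.1) for all $t\ge1$. This use of a differential inequality follows the proof of sharpness for Ising transitions [18].

Next use the first definition of $\delta$. The left side of Eq. (4.4) is now the $t$ derivative of the energy difference between boundary values $h$ and $0$. At $x=L$ one has $M=1$ and $D=1-\cos\frac12\xi$. The energy difference is nonnegative at $t=1$. Integrating over $1\le t\le2$ bounds it below by

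$$(8\kappa z)^{1/2}m_1^2\,(1-\cos\tfrac12\xi).$$

Since $\frac12+\frac d{4-2d}=\frac1{2-d}$, this is Eq. (4.2). Deriving an interface energy from an order parameter in this way goes back to Bricmont, Lebowitz and Pfister [16].

## V. THE INSULATING PHASE

To prove A, choose an operator in Eq. (2.9) with dimension below $d$, and a set of chains that contains an odd charge. By the comparison principle, all other cosines may be dropped.

If the chosen operator is Umklapp scattering, take a chain with $Q_l$ odd, $X=2\phi_l$ and $z=uG(0)/2$. Then $\xi=2\pi Q_l$ and $1-\cos\frac12\xi=2$, so Eq. (4.2) gives Eq. (2.10).

Otherwise the operator connects chains at some separation $r>0$. Let $l$ be the largest index with $Q_l$ odd. Chain $l'=l+r$ then has even charge, or is frozen. The two forms

$$X_\pm=\phi_l+s\phi_{l'}\pm(\theta_l-\theta_{l'})$$

have the same dimension and the same coefficient $z=uG(r)/2$. Their boundary values $\xi_\pm$ satisfy

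$$\cos\tfrac12\xi_++\cos\tfrac12\xi_-=2\cos\tfrac\pi2(Q_l+sQ_{l'})\,\cos\tfrac12(\vartheta_l-\vartheta_{l'})=0 .$$

For one of the two, $1-\cos\frac12\xi\ge1$, whatever the values of $\vartheta$. Equation (4.2) again gives Eq. (2.10), and A is proved. The exponent is the one predicted by scaling.

Statement B must also exclude the addition of pairs. Cut the boson problem into bundles, and let $e$ select the field $\phi$ on a middle chain. The Schwarz inequality

$$\langle\zeta,\mathsf M\zeta\rangle\ge\langle e,\zeta\rangle^2/\langle e,\mathsf M^{-1}e\rangle,$$

with its analog for $\mathsf B$, bounds the action of the bundle below by that of a single chain. On this chain $\cos2\phi$ has dimension

$$2\big[\langle e,\mathsf M^{-1}e\rangle\langle e,\mathsf B^{-1}e\rangle\big]^{1/2}.$$

This can be made as close as desired to $2\big(\overline{a_\rho}\ \overline{b_\rho^{-1}}\big)^{1/2}$, which is less than 2.

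The action $S_0$ is also bounded below by a multiple of the action of decoupled chains. Take a convex combination of the two bounds, with a small weight on the second. The result is a set of independent chains, and Umklapp scattering is relevant on every $R$th one. Keep only that term, with a coefficient $z$ that is small and at most $uG(0)/2$.

For one such chain, let $\varepsilon(Q)$ be the ground state energy. Equation (4.2) gives $\Delta_1=\varepsilon(1)-\varepsilon(0)\ge c\,z^{1/(2-d)}$ for some $d<2$, uniformly in $L$.

Let $Z(\alpha,\gamma)$ be the discretized partition function of the chain with end values $\alpha$ and $\gamma$. For small $z$, the logarithm of the weight has nonnegative mixed second derivatives in all variables, including $\alpha$ and $\gamma$. Indeed, the only negative contribution couples neighboring nodes through the cosine, and the gradient term dominates it. This property is preserved when variables are integrated out [19]. Hence

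$$Z(0,\pi Q+\pi)\,Z(\pi,\pi Q)\le Z(0,\pi Q)\,Z(\pi,\pi Q+\pi).$$

A common shift of both ends by $\pi$ leaves $Z$ unchanged, so

$$\varepsilon(Q+1)+\varepsilon(Q-1)\ge2\varepsilon(Q).$$

Since $\varepsilon$ is even, $\varepsilon(Q)-\varepsilon(0)\ge\Delta_1|Q|$. The remaining chains contribute nonnegative energy differences. Thus $E(Q)-E(0)$ is at least $\Delta_1$ times the sum of $|Q_l|$ over the middle chains. Averaging over the $R$ positions of the bundles, and over the two sets, proves B with $\Delta=\Delta_1/2R$.

## VI. ANTIFERROMAGNETIC ORDER AND SPIN WAVES

Spin order breaks a continuous symmetry, and cannot come from pinning a finite number of chains. It will follow from two bounds on the correlations along one chain. The comparison principle gives a lower bound, and an infrared bound shows that a disordered state cannot meet it.

The boson problem need not be reflection positive, so an auxiliary system is used. Place an even number $N$ of independent bundles on a ring, with chains of length $L$. Let $\mathbf n_j$ refer to the middle chain of bundle $j$. Keep the Umklapp term on that chain, and couple the middle chains by

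$$-u'\sum_{j\ne j'}G_N(j-j')\int dx\ \mathbf n_j\cdot\mathbf n_{j'},\qquad G_N(j)=\sum_{i\in\mathbb Z}G(j+iN), \tag{6.1}$$

with $u'=u/R^2$. Since $G(Rj)=G(j)/R^2$, these become terms of $H_1$ as $N\to\infty$. For an interval $I$ of integer length $\ell\ge2$, with nodes as end points, define

$$\mathbf b_j=\ell^{-1}\int_I\mathbf n_j\,dx .$$

For the lower bound, drop the coupling (6.1). Charge and spin are then independent. Use $\langle\cos\phi_1\cos\phi_2\rangle\ge\frac12\langle\cos(\phi_1-\phi_2)\rangle$ and Eq. (3.5). At imaginary time separation $\ell$,

$$\langle\mathbf b_j(\ell)\cdot\mathbf b_j(0)\rangle\ge c_1\ell^{-\gamma}. \tag{6.2}$$

Here $\gamma$ is any number above $d_\infty$, for suitably chosen bundles, and $c_1$ is independent of $u$.

If $\bar K_\rho<1$, Eq. (4.1) with $X=2\phi$ gives $\langle\cos\phi_1\cos\phi_2\rangle\ge\langle\cos\phi_1\rangle\langle\cos\phi_2\rangle\ge c(u)$. Equation (6.2) then holds for any $\gamma>\bar K_\sigma$, with $c_1$ depending on $u$. Under either condition of C, one may take $\gamma<2$.

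The upper bound uses Gaussian domination [20]. Up to terms on single chains, Eq. (6.1) equals $\frac12u'\sum G_N\int|\mathbf n_j-\mathbf n_{j'}|^2$. Let $Z(g)$ be the partition function obtained by replacing $\mathbf n_j$ in these squares by $\mathbf n_j-g_j\hat{\mathbf e}\,1_I/\ell$, for real $g_j$ and a unit vector $\hat{\mathbf e}$.

Cut the ring into two halves. The couplings across the cut form the matrix $G_N(j+j'-1)$, with $1\le j,j'\le N/2$. This matrix is positive semidefinite, because

$$G_N(j)=\frac1{2\pi^2}\int_0^\infty ds\ s\,\frac{e^{-sj}+e^{-s(N-j)}}{1-e^{-sN}},\qquad 0<j<N.$$

Hence $Z(g)^2\le Z(g^+)Z(g^-)$, where $g^\pm$ are obtained by reflecting either half onto the other.

The function $Z$ depends only on differences of the $g_j$, and tends to zero when they become large. It therefore has a maximum. Choose a maximizer with the fewest unequal neighbors. If there were an unequal pair, reflecting between its members would give a maximizer with fewer. So $Z(g)\le Z(0)$.

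Let $\mu_p(dE)$ be the spectral measure of $N^{-1/2}\sum_je^{ipj}\mathbf b_j$ in the ground state, summed over both components, with $E$ the excitation energy. The dispersion of the coupling is

$$\sum_{j}G(j)(1-\cos pj)=\frac{|p|}{4\pi}\Big(2-\frac{|p|}\pi\Big)\ge\frac{|p|}{4\pi}.$$

Expanding $Z(g)\le Z(0)$ to second order and letting $\beta\to\infty$ gives the first of the bounds

$$\int\frac{\mu_p(dE)}E\le\frac C{u\ell|p|},\qquad\int E\,\mu_p(dE)\le\frac C\ell,\qquad p\ne0. \tag{6.3}$$

The second is the $f$-sum rule. Only the kinetic energy enters the double commutator, and $\mathbf b_j$ depends on $\ell+1$ nodes with derivatives of order $1/\ell$.

Put $\Sigma_p=\int e^{-\ell E}\mu_p(dE)$. Using either $Ee^{-\ell E}\le1/\ell$ or the Schwarz inequality,

$$\Sigma_p\le C\min\Big[\frac1{u\ell^2|p|},\ \frac1{(u\ell^2|p|)^{1/2}}\Big].$$

For $u\le1$ it follows that

$$\frac1N\sum_{p\neq0}\Sigma_p\le\frac{C\ln\ell}{u\ell^2}. \tag{6.4}$$

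The sum over all $p$ is the left side of Eq. (6.2). The term $\Sigma_0$ is bounded by its equal time value. Therefore

$$\frac1{N^2}\sum_{j,j'}\langle\mathbf b_j\cdot\mathbf b_{j'}\rangle\ge c_1\ell^{-\gamma}-\frac{C\ln\ell}{u\ell^2}. \tag{6.5}$$

Since $\gamma<2$, a finite $\ell$ makes the right side at least $m^2=\frac12c_1\ell^{-\gamma}$, independently of $N$ and $L$. If $d_\infty<\gamma<d<2$, a large constant times $u^{-1/(2-d)}$ suffices for $\ell$. This gives the value of $m$ in Eq. (2.12).

It remains to return from the ring to the box. Freeze all bundles except those within a fixed distance of $j$ or $j'$. This can only increase $\langle\mathbf b_j\cdot\mathbf b_{j'}\rangle$. As $N$ and the distance between $j$ and $j'$ tend to infinity, the system separates into two independent finite systems. The couplings of each are no larger than those of the parallel face problem in a rectangle $\Lambda$ with frozen exterior. Also $\langle b^2\rangle=0$, by the symmetry $\theta\to-\theta$. Pairs $j,j'$ within a bounded distance have vanishing weight in Eq. (6.5), and so

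$$\langle b^1\rangle_\Lambda\ge m$$

for arbitrarily large rectangles around $I$.

The average of $\langle n^1\rangle_\Lambda$ between two neighboring nodes decreases as $\Lambda$ grows. By translation invariance its limit is the same everywhere, and the last inequality shows that this limit is at least $m$. The average in any finite box is no smaller. Restoring the adjacent face terms can only increase it. This proves C.

The argument also tolerates a faster decay of $G$. For $G(l)\propto|l|^{-1-s}$ with $1<s<2$, the kernel is again a mixture of exponentials, and $|p|$ in Eq. (6.3) becomes $|p|^s$. The bound (6.4) becomes $C(u\ell^2)^{-1/s}$, so order follows if $\gamma<2/s$. When $\bar K_\rho<1$ and $\bar K_\sigma\le1$, this holds for every $s<2$.

Statement D is a form of the Goldstone argument [21]. Choose a function $0\le F\le1$ on the plane that vanishes outside the box, has slope at most $C/L$, and exceeds $\frac12$ on a fixed fraction of the box. On each chain, replace it by its linear interpolation between nodes. Let $J$ generate the rotation $\theta\to\theta+\epsilon F$ on both sets, and put

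$$Y=\sum_l\int F\,n^2_l\,dx .$$

Since $\langle n^1\rangle\ge0$ at every point, statement C gives

$$|\langle[J,Y]\rangle|=\sum_l\int F^2\langle n^1_l\rangle\,dx\ge c\,mL^2 .$$

The double commutator $[J,[H,J]]$ is the second derivative of the potential under this rotation. The gradient terms contribute at most $C$. Since $\sum_rr^{-2}\min(1,r^2/L^2)\le C/L$, the terms $H_1$ and $H_2$ contribute at most $C(u+W_0)L$. The kinetic energy gives $\langle[Y,[H,Y]]\rangle\le CL^2$.

Both $J$ and $Y$ are odd under $\theta\to-\theta$ and even under $\phi\to-\phi$. Let $\omega_L$ be the lowest excitation energy with this symmetry. Then $2\omega_L\langle J^2\rangle\le\langle[J,[H,J]]\rangle$, and likewise for $Y$. The uncertainty relation $|\langle[J,Y]\rangle|^2\le4\langle J^2\rangle\langle Y^2\rangle$ now gives Eq. (2.13). The factor $L^{-1/2}$ matches the $|p|^{1/2}$ dispersion that Luther found at strong coupling.

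## VII. DISCUSSION AND CONCLUSION

The insulator of Ref. [3] is not restricted to strong repulsion, and does not depend on the harmonic approximation. A single relevant operator produces a Mott gap at least as large as scaling predicts, up to an arbitrarily small loss in the exponent. Any repulsion between opposite faces produces antiferromagnetic order and gapless spin excitations. Spin-flip scattering between adjacent faces can only strengthen the gap and the order, and both survive the boson scattering between adjacent faces at the Hubbard values of the couplings.

The limits of these results should be stated. The Hamiltonian keeps the operators that Luther kept, so its spin symmetry is that of an easy plane. It omits single electron hopping between chains, backward scattering, and the exchange of the longitudinal spin component. Not all of these are irrelevant at weak coupling [6], and the inequalities of Section III do not apply to them. The weak coupling Hubbard model therefore remains open.

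The gap established here is the cost of changing the charge. No bound is claimed for neutral charge density waves, and the addition of pairs is controlled only under the condition of B. Statements A and B do not need the long tail of $G$ when a short range operator is relevant. The proof of order does need a power law tail, and stops short of nearest neighbor coupling. Equation (2.13) is an upper bound, so it does not decide Luther's question of whether adjacent faces can make the spin wave spectrum linear.

The argument of Section IV uses only the positivity of the cosine couplings. It allows any number of fields and velocities, and should be useful in other coupled chain problems where a gap has so far been inferred from a scaling dimension.
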